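\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\D}{D}
\newcommand{\bous}{\mathscr{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\doms}{\mathcal{D}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Helly numbers of partial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of a partial groupoid $L$ records which higher Segal conditions it satisfies. For $L$ not a groupoid, Hackney and Lynd identified the degree with the Helly number of any characteristic action whose closed sets satisfy the descending chain condition, and they left open whether that condition is needed. We show that it can be weakened to compactness but cannot be removed, and we determine the Helly numbers of all characteristic actions of $L$. If $L$ contains no infinite simplex, then only $\deg(L)$ occurs. Otherwise every value from $\deg(L)$ to $\infty$ occurs. In particular, the degree is always the least Helly number of a characteristic action. We also give sharp upper bounds for the degree in terms of an arbitrary surjective action, and for the degree of an arbitrary symmetric set in terms of its dimension.
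\end{abstract}

\maketitle

\section{Introduction}

In the nerve of a groupoid, each path of edges is the spine of exactly one simplex. A \emph{partial groupoid} is a symmetric simplicial set in which each path is the spine of at most one simplex. Those with a single vertex are the partial groups of Chermak \cite{Chermak,HL:sym}. The $d$-Segal conditions of Dyckerhoff and Kapranov \cite{DK} weaken the same property in another direction. In Walde's formulation \cite{Walde}, they ask that certain compatible collections of faces have unique fillers. Hackney and Lynd \cite{HL} connected the two subjects through the \emph{degree} $\deg(X)$ of a symmetric set, the least $k\geq 1$ for which $X$ is lower $(2k{-}1)$-Segal, or $\infty$ if there is none. Degree one characterizes groupoids.

Their method for finding the degree of a partial groupoid $L$ is to let it act. A \emph{characteristic action} of $L$ is a surjective map $\rho\colon E\to L$ from the nerve of a groupoid, under which a simplex has at most one lift with a given initial vertex. For instance, a partial action of a group $G$ on a nonempty set $S$ gives a characteristic action, with $E_0=S$, of the partial group $L_S(G)\subseteq BG$ of words that act on some point. Each edge $g$ of $L$ has a \emph{domain} $\D(g)\subseteq E_0$, the set of points at which it lifts. The intersections of domains are the closed sets of a closure space, whose Helly number is denoted by $h(\rho)$.

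\begin{theorem}[Hackney--Lynd {\cite[Theorem 8.1]{HL}}]\label{HL main}
If $L$ is not a groupoid, then $\deg(L)\leq h(\rho)$ for each characteristic action $\rho$ of $L$. Equality holds when the closed sets satisfy the descending chain condition.
\end{theorem}

Whether equality requires the chain condition is left open in \cite[\S1.2]{HL}. Later papers compute the degrees of further examples and relate the higher Segal conditions to coskeletality \cite{HLS,Hackney:small,Hackney:cosk}, but as far as we know Theorem~\ref{HL main} has remained the best comparison of the two invariants. Its hypothesis is restrictive. The partial group of translations of a Euclidean ball has no characteristic action satisfying it (Example~\ref{ball}).

\subsection{The Helly numbers of a partial groupoid: main result}

Call an action \emph{compact} if every family of closed sets with the finite intersection property has a common point. The descending chain condition implies compactness. Call a set of edges \emph{coherent} if any finitely many of them issue from a single vertex of a single simplex. An infinite coherent set should be pictured as an infinite simplex in $L$.

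\begin{theorem}[Main Theorem]\label{main}
Let $L$ be a partial groupoid which is not a groupoid.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every characteristic action $\rho$ of $L$, the collection of domains of edges has Helly number $\deg(L)$. If $\rho$ is compact, then also $h(\rho)=\deg(L)$.
\item There is a compact characteristic action of $L$, and $\deg(L)=\min_\rho h(\rho)$.
\item As $\rho$ ranges over all characteristic actions of $L$, the set of values of $h(\rho)$ is
\[
\begin{cases}
\{\deg(L)\} & \text{if every coherent set is finite,}\\
\{m\in\mathbb{N}\cup\{\infty\}\mid m\geq \deg(L)\} & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (1) refines the argument of \cite[\S8]{HL}. It comes with a formula for $h(\rho)$ that says exactly when a given action computes the degree (Theorem~\ref{formula}). Parts (2) and (3) require a supply of actions of an arbitrary $L$, which need not embed in a groupoid. We obtain these by extending Exel's Bernoulli partial action from groups to partial groupoids.

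Thus the chain condition cannot be dropped. For a concrete instance, let $\ints$ act partially by translation on $\ints\setminus(3\ints\cup\{1\})$. The degree is $2$ and the Helly number is infinite (Example~\ref{mod three}). Our classification covers groupoids too, and shows that an infinite group has characteristic actions of every Helly number from $1$ to $\infty$. This settles a question in \cite[Example 8.2]{HL}.

One might hope to repair Theorem~\ref{HL main} by using some other invariant of the closure space. This is impossible. Theorem~\ref{closure side} identifies the degrees that occur over a given closure space, and every degree occurs over a countably infinite space in which all subsets are closed.

\subsection{Two sharp upper bounds}

The inequality in Theorem~\ref{HL main} extends to actions in which $E$ is only a partial groupoid.

\begin{theorem}[Theorem~\ref{product}]
If $\rho\colon E\to L$ is a surjective action of a nonempty partial groupoid, then $\deg(L)\leq\deg(E)\,h(\rho)$. Equality is attained for each pair of finite values of $\deg(E)$ and $h(\rho)$.
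\end{theorem}

Hackney and Lynd deduce from Theorem~\ref{HL main} that $\deg(L)\leq\dim(L)+1$, and they ask whether dimension bounds degree for all symmetric sets. It does, and their symmetric spheres are extremal.

\begin{theorem}[Theorem~\ref{dimension}]
A symmetric set of dimension $n\geq1$ has degree at most $2n$, and this bound is attained.
\end{theorem}

For $n\geq3$ this can also be deduced from the coskeletality theorem of Hora, Kamio, and Maehara \cite{HKM}, as we explain in Remark~\ref{HKM remark}. We give a direct proof valid for every $n\geq 1$.

\subsection{Outline}

Section~\ref{sec coherent} expresses the degree in terms of coherent sets. Parts (1), (2), and (3) of the Main Theorem are proved in Sections~\ref{sec formula}, \ref{sec bernoulli}, and \ref{sec spectrum}, respectively. Section~\ref{sec closure} treats a fixed closure space and Section~\ref{sec surjective} treats surjective actions. The dimension bound is in Appendix~\ref{app dimension}, which can be read on its own.

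\section{Coherent sets}\label{sec coherent}

\subsection{Partial groupoids and starry words}

A \emph{symmetric set} is a presheaf on the category of the sets $[n]=\{0,\dots,n\}$ and all functions between them. We identify groupoids with their nerves. From now on $L$ denotes a nonempty partial groupoid.

For $f\in L_n$, let $f_{ij}\in L_1$ be the edge of $f$ from vertex $i$ to vertex $j$. Then $f_{ii}$ is an identity, $f_{ji}=f_{ij}^{-1}$, and $(\alpha^*f)_{ij}=f_{\alpha(i)\alpha(j)}$ for any function $\alpha\colon[m]\to[n]$. A simplex is determined by its matrix $(f_{ij})$. A \emph{starry word} is a tuple of edges with a common source, and for $n\geq1$ the \emph{Bousfield--Segal map} sends $f\in L_n$ to the starry word
\[
\bous_n(f)=(f_{01},\dots,f_{0n}).
\]
We use the following facts from \cite[Theorem 2.11 and Proposition 4.10]{HL}.

\begin{proposition}[Hackney--Lynd]\label{starry}
The maps $\bous_n$ are injective, and $L$ is a groupoid just when every starry word is in the image of $\bous$. For $k\geq1$, the partial groupoid $L$ fails to be lower $(2k{-}1)$-Segal just when some starry word outside the image of $\bous$ has $k+1$ positions such that deleting any one of them gives a word in the image of $\bous$.
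\end{proposition}

\subsection{Circuits and degree}

\begin{definition}
A set $T\subseteq L_1$ is \emph{coherent} if $T^n$ is contained in the image of $\bous_n$ for all $n\geq1$. A \emph{circuit} is a minimal incoherent set.
\end{definition}

Each row $\{f_{i0},\dots,f_{in}\}$ of a simplex is coherent, as one sees by applying the functions $\alpha$ with $\alpha(0)=i$. Hence a word is in the image of $\bous$ if and only if its set of entries is coherent. A set is coherent if and only if its finite subsets are. So every incoherent set contains a circuit, and circuits are finite with at least two elements. The elements of a nonempty coherent set $T$ have a common source $a$, and $T\cup\{\id_a\}$ is again coherent.

\begin{proposition}\label{circuits}
The degree of $L$ is the supremum of $1$ and the sizes of those circuits whose elements have a common source.
\end{proposition}
\begin{proof}
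If such a circuit has more than $k$ elements, then listing them gives a starry word which shows, by Proposition~\ref{starry}, that $L$ is not lower $(2k{-}1)$-Segal.

Conversely, let $(g_1,\dots,g_n)$ be a starry word witnessing the failure of that condition at the set of positions $I$, where $|I|=k+1$. Its entries contain a circuit $C$. Write $C=\{g_j\mid j\in J\}$ with $|J|=|C|$. Deleting a position outside $J$ leaves an incoherent set of entries. So $I\subseteq J$ and $|C|>k$.
\end{proof}

\begin{notation}\label{delta}
Let $\delta(L)$ be the supremum of $1$ and the sizes of all circuits. The circuits without a common source are exactly the pairs of edges with different sources. Therefore
\[
\delta(L)=
\begin{cases}
2 & \text{if $L$ is a groupoid with more than one object,}\\
\deg(L) & \text{otherwise.}
\end{cases}
\]
\end{notation}

\subsection{Division}

If $\{g,u\}$ is coherent, we put $u/g=f_{12}$, where $f$ is the $2$-simplex with $\bous_2(f)=(g,u)$. In a groupoid this is $ug^{-1}$. Its source is the target of $g$.

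\begin{lemma}\label{division}
Let $T$ be a coherent set with source $a$, and let $g,u,v\in T$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The edge $g/g$ is an identity, $u/\id_a=u$, and $g/u=(u/g)^{-1}$.
\item The set $T/g=\{t/g\mid t\in T\}$ is coherent, and $(v/g)/(u/g)=v/u$.
\item The map $t\mapsto t/g$ is a bijection $T\to T/g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pulling back a simplex $f$ along $0,1,2\mapsto i,j,k$ shows that $f_{ik}/f_{ij}=f_{jk}$. Any finitely many elements of $T\cup\{\id_a\}$ lie in row $0$ of some simplex $f$, and division by $f_{0i}$ carries row $0$ to row $i$. This proves (1) and (2). Applying them to $T\cup\{\id_a\}$ gives $t=(t/g)/(\id_a/g)$, which proves (3).
\end{proof}

\section{Degree and Helly number without chain conditions}\label{sec formula}

\subsection{Realized sets and critical families}

We recall the definitions of \cite[\S\S5--7]{HL}. An \emph{action} of $L$ is a map of partial groupoids $\rho\colon E\to L$ which is \emph{star injective}: simplices of $E$ with the same initial vertex and the same image are equal. It is \emph{characteristic} if it is surjective and $E$ is a groupoid. The domain $\D(f)\subseteq E_0$ of a simplex $f$ of $L$ is the set of initial vertices of its lifts. A subset of $E_0$ is \emph{closed} if it is an intersection of domains of simplices.

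A finite family of subsets of a nonempty set $S$ is \emph{critical} if it has empty intersection and no proper subfamily does. (The empty family has intersection $S$.) The \emph{Helly number} $h(\G)$ of a collection $\G$ of subsets of $S$ is the supremum of $1$ and the sizes of the critical families with members in $\G$. We write $h(\rho)$ for the Helly number of the collection of closed sets. This agrees with the definition in \cite{HL} whenever the empty set is closed \cite[Proposition 7.12 and Theorem 7.13]{HL}. In the remaining case $h(\rho)$ is undefined there and equals $1$ here. For a characteristic action that case can arise only if $L$ is a group.

For the rest of this section, $\rho\colon E\to L$ is a characteristic action. Put $\doms_\rho=\{\D(g)\mid g\in L_1\}$. For $T\subseteq L_1$ let
\[
\D(T)=\bigcap_{g\in T}\D(g),
\]
and say that $T$ is \emph{realized} if $\D(T)\neq\varnothing$. The next lemma restates \cite[Lemma 6.4 and Corollary 6.5]{HL}.

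\begin{lemma}\label{realized}
The closed sets are the sets $\D(T)$ with $T\subseteq L_1$. Realized sets are coherent, and finite coherent sets are realized.
\end{lemma}
\begin{proof}
If $g_1,\dots,g_n$ all lift at $x$, then the lifts form a starry word in the groupoid $E$. It comes from a simplex of $E$, whose image $f$ satisfies $\bous_n(f)=(g_1,\dots,g_n)$. So realized sets are coherent, and $\D(f)=\D(\{f_{00},\dots,f_{0n}\})$ for every simplex $f$ of $L$. This domain is nonempty because $\rho$ is surjective.
\end{proof}

\subsection{The Helly number at infinity}

Any difference between the two invariants is caused by infinite coherent sets which are not realized.

\begin{definition}
A family $(T_1,\dots,T_k)$ of subsets of $L_1$ is \emph{critical at infinity} if $(\D(T_1),\dots,\D(T_k))$ is critical and $T_1\cup\dots\cup T_k$ is coherent. Let $h_\infty(\rho)$ be the supremum of the sizes of such families, or $0$ if there are none.
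\end{definition}

\begin{theorem}\label{formula}
Every characteristic action $\rho$ of $L$ satisfies
\[
h(\doms_\rho)=\delta(L)\qquad\text{and}\qquad h(\rho)=\max\{\delta(L),\,h_\infty(\rho)\}.
\]
In particular, if $L$ is not a groupoid, then $h(\rho)=\deg(L)$ if and only if $h_\infty(\rho)\leq\deg(L)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{realized}, each circuit $C$ gives a critical family $(\D(g))_{g\in C}$. Hence $\delta(L)\leq h(\doms_\rho)\leq h(\rho)$. Clearly also $h_\infty(\rho)\leq h(\rho)$.

Now let $(\D(T_1),\dots,\D(T_k))$ be a critical family of closed sets, and put $T=\bigcup T_i$. If $T$ is coherent, then $k\leq h_\infty(\rho)$. Otherwise $T$ contains a circuit $C$, which is covered by at most $|C|$ of the sets $T_i$. The corresponding closed sets have empty intersection, since $\D(C)=\varnothing$. Criticality then gives $k\leq|C|\leq\delta(L)$.

If each $T_i$ is a singleton, then $T$ is finite and not realized, so it is incoherent. Thus $h(\doms_\rho)\leq\delta(L)$.
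\end{proof}

\begin{corollary}\label{compact}
A characteristic action $\rho$ is compact if and only if every coherent set is realized. In that case $h(\rho)=\delta(L)$.
\end{corollary}
\begin{proof}
If $T$ is coherent, then $(\D(g))_{g\in T}$ has the finite intersection property, so compactness implies that $T$ is realized. Conversely, if a family $(\D(T_j))_j$ has the finite intersection property, then each finite subset of $T=\bigcup T_j$ is realized. So $T$ is coherent, and the intersection of the family is $\D(T)$. Finally, $h_\infty(\rho)=0$ when every coherent set is realized.
\end{proof}

In view of Notation~\ref{delta}, this proves Theorem~\ref{main}(1). It contains Theorem~\ref{HL main}, because under the descending chain condition every intersection of closed sets equals a finite subintersection.

\subsection{Two examples}

If $S$ is a nonempty subset of an abelian group $G$, then $G$ acts partially on $S$ by translation. This gives a characteristic action of $L_S(G)$ on $S$ with $\D(g)=S\cap(S-g)$ \cite[Example 5.13]{HL}. A set $T$ is realized just when some translate of $T\cup\{0\}$ lies in $S$.

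\begin{example}[A counterexample]\label{mod three}
Let $G=\ints$ and $S=\ints\setminus(3\ints\cup\{1\})$. A finite set has a translate in $S$ if and only if it misses a residue class modulo $3$. So every integer is an edge, and the circuits are the pairs $\{s,t\}$ with $s\equiv1$ and $t\equiv2 \pmod 3$. Thus $\deg(L_S(\ints))=2$.

On the other hand, put $R=2+3\ints$. For $t\in R$ we have $1-t\in R$ and $\D(t)=R\setminus\{1-t\}$, so every proper subset of $R$ is closed. For each $k\geq2$, the complements in $R$ of the blocks of a partition of $R$ into $k$ blocks form a critical family. Hence $h(\rho)=\infty$.
\end{example}

\begin{example}[The ball]\label{ball}
Let $G=\reals^n$ with $n\geq1$, let $S$ be the closed unit ball, and put $L=L_S(G)$. The sets $\D(T)$ are compact and convex in $\reals^n$. So the action is compact, and $h(\rho)\leq n+1$ by Helly's theorem. Let $v_0,\dots,v_n$ be the vertices of a regular simplex centered at $0$ with circumradius slightly greater than $1$. No unit ball contains them all, but the one centered at $-v_i/(2n)$ contains $0$ and each $v_j$ with $j\neq i$. They therefore form a circuit, and $\deg(L)=h(\rho)=n+1$.

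No characteristic action of $L$ satisfies the descending chain condition. Indeed, fix a unit vector $u$ and numbers $0<t_1<t_2<\dots<1$. Put $T_j=\{t_1u,\dots,t_ju\}$ and $w_j=(t_j-2)u$. Then $T_j\cup\{w_j\}$ is coherent and $T_{j+1}\cup\{w_j\}$ is not. By Lemma~\ref{realized}, in any characteristic action we have $\D(T_j)\supsetneq\D(T_{j+1})$ for all $j$.
\end{example}

\section{Bernoulli actions}\label{sec bernoulli}

The Helly number of a characteristic action depends only on which sets are realized. We now determine the possible collections of realized sets. Our construction is modeled on the Bernoulli partial action of a group on its subsets containing the identity \cite{Exel}. The version with finite subsets underlies the Birget--Rhodes expansion; see \cite{KL} for groups and \cite{Gilbert} for groupoids.

\begin{definition}
A collection $\A$ of coherent subsets of $L_1$ is \emph{admissible} if
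\begin{enumerate}[label=(A\arabic*)]
\item $\A$ contains all finite coherent sets and is closed under passing to subsets, and
\item if $T\in\A$ and $g\in T$ has source $a$, then $T\cup\{\id_a\}\in\A$ and $T/g\in\A$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{admissible}
A collection of subsets of $L_1$ is the collection of realized sets of some characteristic action if and only if it is admissible.
\end{theorem}
\begin{proof}
The realized sets of a characteristic action are coherent and satisfy (A1) by Lemma~\ref{realized}. Suppose $x\in\D(T)$ and $g\in T$ has source $a$. Then $x\in\D(\id_a)$. For $u\in T$ let $\tilde u$ be its lift at $x$. The edge $\tilde u/\tilde g$ lifts $u/g$, so the target of $\tilde g$ lies in $\D(T/g)$. This proves (A2).

Conversely, let $\A$ be admissible. We define a groupoid $E$ whose objects are the members of $\A$ that contain an identity. Each object $F$ contains exactly one identity, which we denote by $1_F$. For each $g\in F$ there is a morphism
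\[
(g,F)\colon F\longrightarrow F/g,
\]
whose target is an object by (A2) and Lemma~\ref{division}(1). By Lemma~\ref{division}(3), a morphism out of $F/g$ has the form $(u/g,F/g)$ for a unique $u\in F$. Its target is $F/u$ by Lemma~\ref{division}(2). We may thus define
\[
(u/g,F/g)\circ(g,F)=(u,F).
\]
Taking $g=1_F$ or $u=g$ shows that the morphisms $(1_F,F)$ are identities. Three composable morphisms have the form $(g,F)$, $(u/g,F/g)$, $(v/u,F/u)$ with $g,u,v\in F$. Both of their composites are $(v,F)$, since $v/u=(v/g)/(u/g)$. Taking $u=1_F$ shows that every morphism has a left inverse. So $E$ is a groupoid.

An $n$-simplex of $E$ is specified by an object $F$ and elements $g_1,\dots,g_n\in F$. With $g_0=1_F$, its matrix has $ij$ entry $(g_j/g_i,F/g_i)$. As $F$ is coherent, there is a unique $f\in L_n$ with $f_{0i}=g_i$ for all $i$, and its matrix is $(g_j/g_i)$. Let $\rho$ send the given simplex to $f$. On matrices $\rho$ forgets the second coordinate of each entry. It therefore commutes with reindexing, so it is a map of symmetric sets.

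The map $\rho$ is star injective because $F$ and $f$ determine the $g_i$. It is surjective because any $f\in L_n$ lifts at $\{f_{00},\dots,f_{0n}\}$, which is an object by (A1). Finally, $\D(T)$ is the set of objects containing $T$. By (A1) and (A2), this is nonempty just when $T\in\A$.
\end{proof}

The collection of all coherent sets is admissible by Lemma~\ref{division}. We call the resulting action the \emph{Bernoulli action} of $L$. Corollary~\ref{compact} and Theorem~\ref{formula} now give the following, and with it Theorem~\ref{main}(2).

\begin{corollary}
The Bernoulli action is compact, and $\delta(L)$ is the minimum of $h(\rho)$ over all characteristic actions $\rho$ of $L$. \qed
\end{corollary}

\section{The Helly numbers of a fixed partial groupoid}\label{sec spectrum}

The following is Theorem~\ref{main}(3), extended to include groupoids.

\begin{theorem}\label{spectrum}
If every coherent subset of $L_1$ is finite, then $h(\rho)=\delta(L)$ for every characteristic action $\rho$ of $L$. Otherwise the Helly numbers of the characteristic actions of $L$ are exactly the $m$ with $\delta(L)\leq m\leq\infty$.
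\end{theorem}
\begin{proof}
In the first case every coherent set is realized in every characteristic action, and Corollary~\ref{compact} applies. In the second case, combine Theorem~\ref{formula} with Proposition~\ref{prescribed} below.
\end{proof}

To prescribe $h_\infty$, we split an infinite coherent set into $m$ pieces and allow all but one of them to be realized at a time. Condition (A2) obliges us to recognize the pieces after division. So we recognize them by their quotients, which division preserves. The next lemma keeps the quotients apart. It is a variant of the greedy construction of Sidon sequences \cite{MC}.

\begin{lemma}\label{sidon}
An infinite coherent set $F$ contains distinct elements $g_0,g_1,g_2,\dots$ such that, for $i\neq j$, the edge $g_j/g_i$ determines the number $\max\{i,j\}$.
\end{lemma}
\begin{proof}
Choose $g_0\in F$ arbitrarily. Given $g_0,\dots,g_{n-1}$, put $Q_{n-1}=\{g_j/g_i\mid i,j\leq n-1\}$. This set is finite and division by $g_i$ is injective on $F$. So we may choose $g_n\in F$ with $g_n/g_i\notin Q_{n-1}$ for all $i<n$. In particular $g_n$ differs from the earlier terms. Since $Q_{n-1}$ is closed under inversion, also $g_i/g_n\notin Q_{n-1}$ for $i<n$. Hence, for $i\neq j$, the least $n$ with $g_j/g_i\in Q_n$ is $\max\{i,j\}$.
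\end{proof}

\begin{proposition}\label{prescribed}
Suppose $L$ has an infinite coherent set, and let $1\leq m\leq\infty$. Then $L$ has a characteristic action $\rho$ in which the empty set is closed and $h_\infty(\rho)=m$.
\end{proposition}
\begin{proof}
Take $g_0,g_1,\dots$ as in Lemma~\ref{sidon}. Let $\Gamma$ be a set of $m$ colors, countably infinite if $m=\infty$, and choose $\chi\colon\mathbb{N}\to\Gamma$ with every fiber infinite. For $i\neq j$, give the edge $g_j/g_i$ the color $\chi(\max\{i,j\})$. This is unambiguous by the lemma. All other edges of $L$ are left uncolored.

For $c\in\Gamma$, call a coherent set \emph{$c$-rich} if it has an infinite subset $Y$ such that $v/u$ has color $c$ for all distinct $u,v\in Y$. We need three properties.
\begin{enumerate}[label=(\alph*)]
\item No finite set is $c$-rich, and a coherent superset of a $c$-rich set is $c$-rich.
\item If a finite union is coherent and $c$-rich, then one of its terms is $c$-rich, since some term meets $Y$ in an infinite set.
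\item If $T$ is coherent and $g\in T$, then $T/g$ is $c$-rich if and only if $T$ is, by Lemma~\ref{division}(2) and (3).
\end{enumerate}
Let $\A$ be the collection of coherent sets which fail to be $c$-rich for at least one $c\in\Gamma$. Property (a) gives (A1), and the three properties together give (A2). By Theorem~\ref{admissible}, there is a characteristic action $\rho$ whose realized sets are the members of $\A$.

We show $h_\infty(\rho)\geq m$. The set $V_c=\{g_n\mid\chi(n)=c\}$ is $c$-rich. The union of the $V_{c'}$ with $c'\neq c$ is not, because no quotient of two of its distinct elements has color $c$. Given a finite $k$ with $1\leq k\leq m$, partition $\Gamma$ into nonempty sets $\Gamma_1,\dots,\Gamma_k$ and put $T_i=\bigcup_{c\in\Gamma_i}V_c$. The union of all the $T_i$ is coherent and rich in every color, so it is not realized. If $T_i$ is omitted, then the union is not $c$-rich for $c\in\Gamma_i$, so it is realized. Thus $(T_1,\dots,T_k)$ is critical at infinity. In particular, the empty set is closed.

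It remains to show $h_\infty(\rho)\leq m$ when $m$ is finite. Let $(T_1,\dots,T_k)$ be any family which is critical at infinity. Its union is coherent and not realized, so it is rich in every color. By (b), for each $c$ there is an index $i(c)$ such that $T_{i(c)}$ is $c$-rich. Then $\bigcup_c T_{i(c)}$ is already not realized. By criticality every index is of the form $i(c)$, and so $k\leq m$.
\end{proof}

Although the chain condition is not necessary for an individual action, it is exactly what is needed if all actions of $L$ are to compute a finite degree.

\begin{corollary}
If $L$ has finite degree and is not a groupoid, then the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every characteristic action of $L$ has Helly number $\deg(L)$.
\item Every characteristic action of $L$ has finite Helly number.
\item Every coherent subset of $L_1$ is finite.
\item The closed sets of every characteristic action of $L$ satisfy the descending chain condition.
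\end{enumerate}
\end{corollary}
\begin{proof}
Corollary~\ref{compact} gives $(4)\Rightarrow(1)$, the implication $(1)\Rightarrow(2)$ is clear, and Theorem~\ref{spectrum} gives $(2)\Rightarrow(3)$. Suppose $A_1\supsetneq A_2\supsetneq\cdots$ is an infinite chain of closed sets. The sets $T_i=\{g\in L_1\mid A_i\subseteq\D(g)\}$ satisfy $\D(T_i)=A_i\neq\varnothing$. They are thus coherent and strictly increasing, so their union is an infinite coherent set. This proves $(3)\Rightarrow(4)$.
\end{proof}

\begin{remark}
Every subset of a group is coherent. So for an infinite group, each $m$ with $1\leq m\leq\infty$ is the Helly number of a characteristic action in which the empty set is closed. This answers the question in \cite[Example 8.2]{HL}.

Two side assertions in that example need amending. For a groupoid with several objects, all characteristic actions have Helly number $2$ only when each object is the source of finitely many morphisms. Also, the translation action of $\ints$ on $\ints\setminus\{0\}$ has Helly number $\infty$ rather than $1$. Its domains include all complements of points, so every subset is closed.
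\end{remark}

\section{The degrees over a fixed closure space}\label{sec closure}

We now fix the closure space and let $L$ vary. A \emph{generating collection} for a closure space is a collection of nonempty closed sets such that every closed set is an intersection of some of them.

\begin{theorem}\label{closure side}
Let $S$ be a nonempty closure space and $2\leq d\leq\infty$. Then $S$ is the closure space of a characteristic action of a partial groupoid of degree $d$ if and only if it has a generating collection $\G$ with $h(\G)=d$. The partial groupoid may be taken to be a partial group.
\end{theorem}
\begin{proof}
Given such an action $\rho$, take $\G=\doms_\rho$ and apply Theorem~\ref{formula}.

Conversely, let $\G$ be any generating collection. Let $G$ be the group of finite subsets of $\G$ under symmetric difference. For $g\in G$ and $x\in S$, put $g\cdot x=x$ if $x\in\bigcap g$, and leave it undefined otherwise. The elements acting on a given point form a subgroup, so this is a partial action. It gives a characteristic action $\rho$ of the partial group $L=L_S(G)$ \cite[Example 5.13]{HL}.

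Here $\doms_\rho$ consists of the nonempty finite intersections of members of $\G$. So $\rho$ has the given closed sets, and $h(\G)\leq h(\doms_\rho)$. Suppose $(\bigcap g_1,\dots,\bigcap g_k)$ is critical. A minimal subset $w\subseteq g_1\cup\dots\cup g_k$ with $\bigcap w=\varnothing$ is a critical family in $\G$. It is covered by at most $|w|$ of the $g_i$, so $k\leq|w|\leq h(\G)$. Hence $\deg(L)=h(\doms_\rho)=h(\G)$ by Theorem~\ref{formula}.
\end{proof}

This identifies the weakest hypothesis on the closure space alone under which the equality in Theorem~\ref{HL main} holds: every generating collection of Helly number at least $2$ must have the same Helly number as the space.

\begin{example}\label{discrete}
Let $S=\ints$ with all subsets closed. For $2\leq d<\infty$, let $\G_d$ consist of the complements of points and the complements of the $d$ residue classes modulo $d$. This is a generating collection. A finite subcollection has empty intersection just when it includes all $d$ sets of the second kind, so $h(\G_d)=d$. The complements of points alone have Helly number $1$, and the collection of all nonempty subsets has Helly number $\infty$. By the construction above, partial groups of every degree have characteristic actions with this same closure space.
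\end{example}

\begin{remark}
The discrepancy persists for the defining actions of objective partial groups \cite[Definition 2.6]{Chermak}. Given $\G$ as above, let $H=\bigoplus_{A\in\G}\Sigma_3$. Choose a transposition $t_A$ in each factor and let $P$ be the subgroup they generate. Let $\Delta$ be the set of subgroups of $P$ which contain $\langle t_A\mid x\notin A\rangle$ for some $x\in S$. For $g\in H$ put $s(g)=\{A\mid g_A\notin\langle t_A\rangle\}$, which defines a surjective function $s\colon H\to G$.

An element $g$ conjugates $Q\leq P$ into $P$ just when $Q$ projects trivially to the factors in $s(g)$, and then $g$ centralizes $Q$. So conjugation on $\Delta$ defines an objective partial group $L_\Delta(H)$. A set $T$ is realized there just when $s(T)$ is realized in the action of Theorem~\ref{closure side}, so the degree and the Helly number are the same in the two settings. Now take $\G=\doms_\rho$ for the actions that Theorem~\ref{spectrum} provides for the partial groups of Example~\ref{discrete}. It follows that each pair $2\leq d\leq m\leq\infty$ occurs as the degree of an objective partial group and the Helly number of its defining action.
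\end{remark}

\section{Surjective actions}\label{sec surjective}

In this section $E$ need not be a groupoid, so closed sets must be built from the domains of simplices of all dimensions.

\begin{theorem}\label{product}
If $\rho\colon E\to L$ is a surjective action, then $\deg(L)\leq\deg(E)\,h(\rho)$. For all positive integers $e$ and $m$ there is a surjective action with $\deg(E)=e$, $h(\rho)=m$, and $\deg(L)=em$.
\end{theorem}
\begin{proof}
We may assume that $e=\deg(E)$ is finite. By Proposition~\ref{circuits}, it suffices to show $|C|\leq e\,h(\rho)$ for each circuit $C$ of $L$ with a common source and with $|C|>e$.

For each nonempty $U\subsetneq C$, choose a simplex $f_U$ such that $\bous(f_U)$ lists the elements of $U$. A point $x$ lies in $\D(f_U)$ just when every element of $U$ lifts at $x$ and these lifts, which are unique, form a coherent set in $E$. Suppose $x$ lies in $\D(f_U)$ for all $U$ with $|U|\leq e$. Then the lifts of the elements of $C$ at $x$ have a common source and contain no circuit of size at most $e$. By Proposition~\ref{circuits} for $E$ they form a coherent set. Its image $C$ is then coherent, which is false.

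So the sets $\D(f_U)$ with $|U|\leq e$ have empty intersection. Choose a critical subfamily, indexed by $U_1,\dots,U_k$, where $k\leq h(\rho)$. If $W=\bigcup U_i$ were a proper subset of $C$, then $\D(f_W)$ would be nonempty by surjectivity and would lie in each $\D(f_{U_i})$. Hence $W=C$ and $|C|\leq ek$.

For sharpness, let $P=P_1\sqcup\dots\sqcup P_m$ with $|P_i|=e$, and let $G=\mathbb{F}_2^P$. Define the support of a simplex of $BG$ to be the union of the supports of its edges. For nonempty $Q\subseteq P$, the simplices whose support does not contain $Q$ form a partial group $L^Q$. Its circuits are the minimal sets of its edges whose supports cover $Q$. These have at most $|Q|$ elements, and when $|Q|\geq2$ the basis vectors indexed by $Q$ form one. Thus $\deg(L^Q)=|Q|$.

The inclusions define a surjective action $\rho\colon E=\coprod_iL^{P_i}\to L^P$ with $\deg(E)=e$ and $\deg(L^P)=em$. As $E_0$ has $m$ points, $h(\rho)\leq m$, and the inequality just proved forces $h(\rho)=m$.
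\end{proof}

\appendix

\section{The degree of a finite dimensional symmetric set}\label{app dimension}

\begin{theorem}\label{dimension}
If $X$ is a symmetric set of dimension at most $n$, where $n\geq1$, then $\deg(X)\leq2n$. This bound is attained for every $n$.
\end{theorem}

The second statement is \cite[Theorem B.10]{HL}, according to which the symmetric $n$-sphere has degree $2n$. For the first we count degeneracies, in the manner of \cite{KRRZ}, \cite{HKM}, and \cite[Appendix B]{HL}.

Regard $X$ as a presheaf on all nonempty finite sets. Each $x\in X_S$ has the form $\pi^*y$ with $\pi\colon S\to R$ surjective and $y$ nondegenerate, uniquely up to a bijection of $R$ \cite[Proposition 6.9]{BM}; see also \cite[\S2.2]{HKM}. We call the fibers of $\pi$ the \emph{blocks} of $x$. Following \cite{HKM}, their number $\mu(x)$ is the \emph{mass} of $x$. The hypothesis on $X$ says that every mass is at most $n+1$.

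Write $x^i$ for the restriction of $x$ to $S\setminus i$. For $i\neq j$, let $p_{ij}\colon S\to S\setminus i$ be the retraction sending $i$ to $j$. Call $i$ \emph{redundant} for $x$ if its block is not $\{i\}$. The decomposition $x=\pi^*y$ gives the following.
\begin{enumerate}[label=(M\arabic*)]
\item If $i$ is redundant, then the blocks of $x^i$ are those of $x$ with $i$ removed, and $\mu(x^i)=\mu(x)$. Otherwise $\mu(x^i)<\mu(x)$.
\item If $i\neq j$ lie in one block, then $x=p_{ij}^*x^i$. Pulling back along a surjection preserves mass.
\item If $|S|>\mu(x)$, then at most $\mu(x)-1$ points fail to be redundant.
\end{enumerate}

\begin{lemma}\label{unique}
Let $y,z\in X_S$ have mass at most $r$, where $r<|S|$, and put $A=\{a\in S\mid y^a=z^a\}$. Each of the following implies $y=z$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are distinct $a,b\in A$ with $\mu(y^a)=\mu(y^b)=r$.
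\item $|A|\geq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (M2), it is enough to find $a\in A$ and $c\neq a$ which share a block in both $y$ and $z$.

(1): By (M1), both simplices have mass $r$, and $a$ and $b$ are redundant for both. If the block of $a$ in $y^b=z^b$ has another element, take that for $c$. Otherwise the block of $a$ is $\{a,b\}$ in both $y$ and $z$, and we take $c=b$.

(2): After decreasing $r$ and exchanging $y$ and $z$ if necessary, we have $\mu(y)=r$. By (M3), some $a\in A$ is redundant for $y$. Then $\mu(z)\geq\mu(z^a)=r$, so $\mu(z)=r$. By (M1), the same elements of $A$ are redundant for $y$ and for $z$. If there are two of them, apply (1). Otherwise $A\setminus a$ supplies $r-1$ singleton blocks common to $y$ and $z$. The rest of $S$ is then a single block of each, and it contains $a$ and at least one other point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
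By \cite[Remark 3.8]{HL}, the lower $(4n{-}1)$-Segal condition amounts to the following. Let $I\subset S=[N]$ have $2n+1$ elements, no two of them consecutive. Let $x_i\in X_{S\setminus i}$, for $i\in I$, satisfy $x_i^j=x_j^i$ whenever $i\neq j$. Then there must be a unique $x\in X_S$ with $x^i=x_i$ for all $i\in I$. Note that $|S|\geq4n+1\geq n+4$. Uniqueness follows from Lemma~\ref{unique}(2) with $r=n+1$.

For existence, let $r\leq n+1$ be the largest mass among the $x_i$, attained by $x_k$. By (M3), some $i\in I\setminus k$ is redundant for $x_k$. Choose $j\neq i$ in its block, and put $x=p_{ij}^*x_i$. Then $x^i=x_i$, and by (M2)
\[
x^k=p_{ij}^*x_i^k=p_{ij}^*x_k^i=x_k.
\]
We have $r=\mu(x^k)\leq\mu(x)=\mu(x_i)\leq r$. So $x$ has mass $r$, and $i$ and $k$ are redundant for $x$.

Let $A=\{a\in I\mid x^a=x_a\}$ and $B=I\setminus A$. Then $i,k\in A$, and
\begin{equation}\label{agree}
(x^b)^a=(x^a)^b=x_a^b=x_b^a\qquad\text{for } a\in A,\ b\in B.
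\end{equation}
For $b\in B$, the block of $b$ in $x$ must be $\{b\}$, $\{b,i\}$, or $\{b,k\}$. Otherwise $(x^b)^i$ and $(x^b)^k$ would both have mass $r$, and Lemma~\ref{unique}(1) with \eqref{agree} would give $x^b=x_b$.

Distinct elements of $B$ thus lie in distinct blocks, and these blocks cover at most $|B|+2\leq r+2<|S|$ points. So $x$ has at least one further block. Hence $|B|\leq r-1\leq n$ and $|A|\geq n+1\geq r$. Now Lemma~\ref{unique}(2) with \eqref{agree} gives $x^b=x_b$ for any $b\in B$. Therefore $B$ is empty.
\end{proof}

\begin{remark}\label{HKM remark}
Hora, Kamio, and Maehara \cite{HKM} proved that an $n$-skeletal symmetric set is $(2n{-}1)$-coskeletal when $n\geq3$. Applying this to the $n$-skeletal symmetric set $T\mapsto X_{T\sqcup(S\setminus I)}$ gives another proof of Theorem~\ref{dimension} in that range. For $n=2$ their optimal coskeletality bound is $4$, which yields only $\deg(X)\leq5$ by this route.
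\end{remark}

\begin{thebibliography}{KRRZ11}

\bibitem[BM11]{BM}
C.~Berger and I.~Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. \textbf{269} (2011), 977--1004.

\bibitem[Che13]{Chermak}
A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

\bibitem[DK19]{DK}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Mathematics, vol.~2244, Springer, 2019.

\bibitem[Exe17]{Exel}
R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Mathematical Surveys and Monographs, vol.~224, American Mathematical Society, 2017.

\bibitem[Gil05]{Gilbert}
N.~D. Gilbert, \emph{Actions and expansions of ordered groupoids}, J. Pure Appl. Algebra \textbf{198} (2005), 175--195.

\bibitem[Hac26a]{Hackney:small}
P.~Hackney, \emph{On partial groups of small order}, arXiv:2605.26199.

\bibitem[Hac26b]{Hackney:cosk}
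P.~Hackney, \emph{Coskeletality and the higher Segal conditions}, arXiv:2607.24476.

\bibitem[HL25a]{HL:sym}
P.~Hackney and J.~Lynd, \emph{Partial groups as symmetric simplicial sets}, J. Pure Appl. Algebra \textbf{229} (2025).

\bibitem[HL25b]{HL}
P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, arXiv:2507.05437, version dated September 4, 2025.

\bibitem[HLS26]{HLS}
P.~Hackney, J.~Lynd, and E.~Salati, \emph{Embeddable partial groups}, arXiv:2601.19772.

\bibitem[HKM25]{HKM}
R.~Hora, Y.~Kamio, and Y.~Maehara, \emph{Lawvere's fourth open problem: Levels in the topos of symmetric simplicial sets}, arXiv:2503.03439.

\bibitem[KL04]{KL}
J.~Kellendonk and M.~V. Lawson, \emph{Partial actions of groups}, Internat. J. Algebra Comput. \textbf{14} (2004), 87--114.

\bibitem[KRRZ11]{KRRZ}
C.~Kennett, E.~Riehl, M.~Roy, and M.~Zaks, \emph{Levels in the toposes of simplicial sets and cubical sets}, J. Pure Appl. Algebra \textbf{215} (2011), 949--961.

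\bibitem[MC44]{MC}
A.~M. Mian and S.~Chowla, \emph{On the $B_2$ sequences of Sidon}, Proc. Nat. Acad. Sci. India Sect. A \textbf{14} (1944), 3--4.

\bibitem[Wal20]{Walde}
T.~Walde, \emph{Higher Segal spaces via higher excision}, Selecta Math. (N.S.) \textbf{26} (2020).

\end{thebibliography}

\end{document}
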